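# Sinha's theorem on semifree circle actions, from a single bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinha proved that a stably complex semifree $S^1$-manifold with isolated fixed points is equivariantly bordant to a disjoint union of products of Riemann spheres. We give a short, self-contained proof. It uses one explicit bordism and two classes in its ordinary second cohomology.

## 1. Introduction

Let $\rho$ be the standard representation of $S^1$, let $\bar\rho$ be its conjugate, and let $P=\mathbb P(\mathbb C\oplus\rho)$ be the Riemann sphere with its rotation action. An action is *semifree* if every orbit is free or is a fixed point.

**Theorem** (Sinha [10, Theorem 1.1]). *Let $M$ be a closed stably complex semifree $S^1$-manifold with isolated fixed points. If $\dim M=2n$, then $M$ is equivariantly bordant to $aP^n$ for a unique integer $a$, namely*
$$a=\frac{c_1^n[M]}{2^n\,n!}.$$
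*If $\dim M$ is odd, then $M$ bounds equivariantly. In both cases the bordism is stably complex and semifree.*

Here $aP^n$ is the disjoint union of $|a|$ copies of $P\times\dots\times P$, with the opposite stably complex structure if $a<0$. Thus these manifolds represent exactly the polynomial subring $\mathbb Z[P]$ of the semifree bordism ring.

### Previous proofs

Sinha's proof constructs a semifree equivariant Thom spectrum and compares the Conner–Floyd and tom Dieck exact sequences. It then runs an induction with Euler classes.

The simplest proof I know in the literature is Carlson's [3]. It has three ingredients.

- **(A)** The theorem that fixed-point data determine the equivariant bordism class (Conner–Floyd [5], Hamrick–Ossa [6]).
- **(B)** The Atiyah–Bott–Berline–Vergne localization theorem in equivariant cohomology [1, 2]. This imposes linear equations on the signed numbers of fixed points of each type.
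- **(C)** The solution of that linear system.

For almost complex manifolds, (B) and (C) were carried out earlier by Tolman and Weitsman [12, §3], using a Vandermonde matrix. Jang [8, Theorem 3.9] counts fixed points in the stably complex case by using the rigidity of the Todd genus instead.

### What is new

The contribution is a proof that invokes none of (A), (B) and (C). We write down one manifold $W$ whose boundary consists of $M$ and one projective space for each fixed point. Let $a_k$ be the signed number of fixed points with $k$ negative weights, and let $Q_k$ be the corresponding projective space. Then $W$ gives both
$$[M]=\sum_k a_k[Q_k]\qquad\text{and}\qquad c_1^n[M]=\pm\,2^n\,k!\,(n-k)!\;a_k\quad\text{for every }k .$$
So if $a_0$ vanishes, every $a_k$ vanishes and $M$ bounds. Subtracting a multiple of $P^n$ makes $a_0$ vanish, and this proves the theorem.

One construction thus replaces the two general theorems (A) and (B). Each equation contains only one of the $a_k$, so there is no system to solve. The proof needs no equivariant cohomology, index theory, transversality, surgery or induction, and no prior computation of a bordism group. Beyond basic facts about smooth actions and bordism, it uses only the first Chern class, the cohomology of $\mathbb{CP}^n$, and the fact that a boundary is null-homologous.

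The individual devices are classical. The manifold $W$ is the circle version of a construction of Conner and Floyd for involutions [5]. Bordisms of this kind were used to derive fixed-point formulas by Kawakubo and Uchida [9], Hattori and Taniguchi [7], and Bott and Sullivan (see [11]). The use of $c_1$ to distinguish the types of fixed points appears in [12], and the products in Step 2 are those of Lagrange interpolation. Subtracting a multiple of $P^n$ is also the first move in Sinha's induction. To my knowledge, these devices have not previously been combined into a direct proof of the theorem.

## 2. Conventions

**Stably complex structures.** Manifolds and actions are smooth. Let $G$ be a torus. As in [4, 10], a stably complex structure on a $G$-manifold $X$ is an invariant complex structure on
$$\tau_X=TX\oplus\mathbb R^r,$$
where $G$ acts trivially on $\mathbb R^r$. We identify structures that differ by an invariant homotopy or by adding trivial summands $\mathbb C$, so we may assume $r>0$. The structure orients $X$. Reflecting one coordinate of $\mathbb R^r$ gives the opposite structure $-X$, which is the inverse of $X$ in bordism.

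Structures pass to boundaries and free quotients in the usual way.

- We have $\tau_{\partial X}=\tau_X|_{\partial X}$. The outward normal becomes a new last coordinate of the trivial summand.
- If a circle $\Delta\subset G$ acts freely, then $\tau_{X/\Delta}=\tau_X/\Delta$. The vector field generating $\Delta$ becomes a new last coordinate, and any invariant complement to this field serves as $T(X/\Delta)$.

Performing these operations in the opposite order swaps two coordinates. Hence $(\partial X)/\Delta$ and $\partial(X/\Delta)$ agree up to an overall sign.

**Type and sign of a fixed point.** Let $M$ be as in the theorem and let $p$ be a fixed point. Since $p$ is isolated, $T_pM$ and $\mathbb R^r$ are the nontrivial and trivial parts of the complex representation $\tau_M|_p$. Both are therefore complex subspaces, and $\dim M=2n$ is even. A weight $w$ of $T_pM$ produces nearby points with stabilizer of order $|w|$, so all weights are $\pm1$. Thus
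$$T_pM\cong V_k:=\rho^{\oplus(n-k)}\oplus\bar\rho^{\oplus k}$$
for some $k=k(p)$, called the *type* of $p$. The *sign* $\varepsilon(p)$ is $+1$ if the complex orientation of $\mathbb R^r$ at $p$ is the standard one, and $-1$ otherwise. Put
$$a_k(M)=\sum_{p\text{ of type }k}\varepsilon(p).$$
These numbers add under disjoint union and change sign when $M$ is replaced by $-M$.

In an equivariant linear chart centred at $p$, the homotopy $J_{tx}$, $0\le t\le 1$, joins the complex structure $J_x$ to the constant one $J_0$. Also, complex structures on $\mathbb R^r$ that induce the same orientation are homotopic. So, as a stably complex $S^1$-manifold, a neighbourhood of $p$ is $\varepsilon(p)$ times a ball in $V_{k(p)}$.

## 3. Proof of the theorem

### Step 1. The bordism

Let $D\subset\mathbb C$ be the closed unit disc. The torus $G=S^1\times S^1$ acts factorwise on $M\times D$ and preserves the product structure $\tau_M\oplus\mathbb C$. The diagonal circle $\Delta$ acts freely except at the finitely many points $(p,0)$ with $p$ fixed. Remove a small open $G$-invariant ball around each of these points, call the result $Y$, and put
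$$W=Y/\Delta,\qquad g\cdot[m,z]=[gm,z].$$
This is a compact stably complex $S^1$-manifold. We choose its overall sign so that $\partial W=(\partial Y)/\Delta$. It is semifree: the point $[m,z]$ is fixed if $z=0$, and has the same stabilizer as $m$ if $z\neq0$.

*The outer boundary* $(M\times\partial D)/\Delta$ is equivariantly identified with $M$ by $m\mapsto[m,1]$. Its stable tangent bundle is $\tau_M\oplus\mathbb C$. The two new trivial directions are $(0,1)$ and $(\theta,i)$, where $\theta$ is the vector field generating the action on $M$. The invariant homotopy $(t\theta,i)$ carries them to the standard basis of $\mathbb C$. So the outer boundary is $M$ with its given structure.

*The inner boundary* at $(p,0)$ is $-\varepsilon(p)Q_{k(p)}$ by the local model of §2, where
$$Q_k=S(V_k\oplus\mathbb C)/\Delta$$
and the unit sphere $S(V_k\oplus\mathbb C)$ has its structure as the boundary of the unit ball.

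If $\dim M$ is odd, there are no fixed points, so $M=\partial W$ and we are done. If $\dim M=2n$, then $W$ shows that, in semifree stably complex bordism,
$$[M]=\sum_{k=0}^n a_k(M)\,[Q_k].\tag{1}$$

### Step 2. Two cohomology classes on the same bordism

Let $L=(Y\times\rho)/\Delta$ be the line bundle associated with the circle bundle $Y\to W$. In $H^2(W;\mathbb Z)$ put
$$u=c_1(L),\qquad c=c_1(\tau_W).$$

*On $M$*, the circle bundle has the section $m\mapsto(m,1)$. So $u=0$ and $c=c_1(M)$ there.

*On a copy of $Q_j$*, the circle bundle is the unit sphere of $V_j\oplus\mathbb C$, on which $\Delta$ acts with $n+1-j$ weights $+1$ and $j$ weights $-1$. Hence $\tau_{Q_j}=L^{\oplus(n+1-j)}\oplus\bar L^{\oplus j}$, and
$$c=(n+1-2j)\,u\quad\text{on }Q_j .$$
Conjugating the $j$ coordinates of weight $-1$ turns this circle bundle into the Hopf bundle $S^{2n+1}\to\mathbb{CP}^n$. So $u^n[Q_j]=\pm1$.

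Now fix $k\in\{0,\dots,n\}$ and consider
$$\omega_k=\prod_{\substack{0\le j\le n\\ j\ne k}}\bigl(c-(n+1-2j)\,u\bigr)\in H^{2n}(W;\mathbb Z).$$
This class restricts

- to $c_1(M)^n$ on $M$;
- to $0$ on $Q_j$ for $j\neq k$;
- to $\prod_{j\ne k}2(j-k)\,u=\pm\,2^n\,k!\,(n-k)!\;u^n$ on $Q_k$.

Since $\partial W$ is null-homologous in $W$, we have $\omega_k[\partial W]=0$. That is,
$$c_1^n[M]=\pm\,2^n\,k!\,(n-k)!\;a_k(M)\qquad(0\le k\le n).\tag{2}$$

### Step 3. Conclusion

The complex manifold $P$ has two fixed points, with tangent spaces $\rho$ and $\bar\rho$, both of sign $+1$. So $a_0(P^n)=1$. Put $a=a_0(M)$ and
$$M'=M\sqcup(-a)P^n .$$
Then $M'$ satisfies the hypotheses of the theorem, so (1) and (2) apply to it, and $a_0(M')=0$.

By (2) with $k=0$, we have $c_1^n[M']=0$. By (2) again, $a_k(M')=0$ for every $k$. By (1), $[M']=0$. Therefore
$$[M]=a\,[P^n].$$

Finally, $c_1(P^n)=2x_1+\dots+2x_n$, where $x_i$ is the positive generator of $H^2$ of the $i$th factor. Hence $c_1^n[P^n]=2^n\,n!$. Chern numbers are bordism invariants, so any integer $a$ with $[M]=a[P^n]$ equals $c_1^n[M]/(2^n\,n!)$. ∎

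**Remark.** Since $a_k(P^n)=\binom nk$, the equalities $a_k(M')=0$ say that $a_k(M)=\binom nk\,a_0(M)$. This is the Tolman–Weitsman count [12], with signs. The localization proof establishes it by solving the system (C). Here it is a by-product.
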